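\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{On the finiteness of constant cycle Lagrangian subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complex projective hyper-K\"ahler manifold contains only finitely many constant cycle Lagrangian subvarieties of given degree and order, which answers a question of Huang. We bound their number by a power of the order, with an optimal exponent. On a very general polarized manifold of $K3^{[n]}$ type, finiteness holds without any bound on the order for subvarieties of bounded degree and of irregularity less than $512$.
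\end{abstract}

\section{Introduction}

Let $X$ be a complex projective hyper-K\"ahler manifold of dimension $2n$ with symplectic form $\sigma$. The group $\CH_0(X)$ is infinite dimensional \cite{Mu}. Nevertheless $X$ can contain \emph{constant cycle subvarieties}, all of whose points are rationally equivalent in $X$. They are isotropic for $\sigma$, so the largest possible ones are Lagrangian. These play a central role in Voisin's conjectural description of $\CH_0(X)$, see \cite{Vo}.

Rational equivalence is described by countably many algebraic conditions, and a bounded family of subvarieties can have a countably infinite set of constant cycle members. Huybrechts attached to a constant cycle subvariety a positive integer, its \emph{order} (cf.~Definition~\ref{order}), and showed that on a surface it controls this phenomenon.

\begin{theorem}[\cite{Hu}]\label{th_H}
A linear system on a complex projective K3 surface contains only finitely many constant cycle curves of a given order.
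\end{theorem}

Huang \cite{Hg} asked whether there is an analogous result for constant cycle Lagrangian subvarieties in higher dimension. He treated the case where $X$ is the variety of lines of a cubic fourfold and the subvarieties are the Fano surfaces of hyperplane sections. We answer the question for all $X$ and all subvarieties.

Subvarieties are irreducible and may be singular. Degrees refer to a fixed polarization. The \emph{irregularity} of a subvariety is $h^{1,0}$ of a resolution.

\begin{theorem}\label{main}
Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$ and let $e$ be a positive integer.
\begin{enumerate}
\item For every $N$, there are only finitely many constant cycle Lagrangian subvarieties of $X$ of degree at most $e$ and of order dividing $N$.
\item There is a constant $c=c(X,e)$ such that, for all $N$ and $q$, at most $cN^{2q}$ of them have irregularity $q$.
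\item For $1\le k\le n$ and every $N$, the $k$-dimensional constant cycle subvarieties of degree at most $e$ and of order dividing $N$ all lie in one Zariski closed subset of codimension at least $k$.
\end{enumerate}
\end{theorem}

In every dimension there are examples where the number in (2) does grow like $N^{2q}$ (Example~\ref{sharp}). Their Hodge structures are very special, and our second result shows that the general behaviour is different. By a \emph{family of subvarieties} we mean a constructible subset of a (relative) Chow variety, of bounded degree, whose points are subvarieties. Put
\[
g(r)=2^{\lfloor (r-3)/2\rfloor}.
\]

\begin{theorem}\label{main2}
\begin{enumerate}
\item Assume that the transcendental lattice $T$ of $X$ has rank $r\ge5$ and Hodge group $\SO(T_\Q)$. Let $\mathcal S$ be a family of $n$-dimensional subvarieties of $X$ with $\dim\mathcal S<g(r)$. Then, for every $\varepsilon>0$, the number of constant cycle members of $\mathcal S$ of order at most $N$ is $O(N^\varepsilon)$.
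\item Let $\mathcal X\to M$ be a smooth projective family of polarized hyper-K\"ahler $2n$-folds with $b_2\ge6$, over a smooth irreducible base, with dominant period map. Let $\mathcal S$ be a family of $n$-dimensional subvarieties of the fibres such that $\dim\mathcal S_m<g(b_2-1)$ for all $m\in M$. Then, for very general $m$, only finitely many members of $\mathcal S_m$ are constant cycle subvarieties, whatever their order.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item A very general polarized manifold of $K3^{[n]}$ type, $n\ge2$, contains only finitely many constant cycle Lagrangian subvarieties of given degree and of irregularity less than $512$. For $OG10$ type the same holds with $1024$ in place of $512$.
\item A very general cubic fourfold has only finitely many hyperplane sections whose Fano scheme has a constant cycle surface as an irreducible component.
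\end{enumerate}
\end{corollary}

As in \cite{Hu}, we replace rational equivalence by an Abel--Jacobi invariant. We compute it on an auxiliary curve in a resolution of the subvariety. The main point is that the real (Betti) coordinates of this invariant define an immersion on families of Lagrangian subvarieties. Betti coordinates are a standard tool for sections of abelian schemes, see \cite{ACZ}. For Theorem~\ref{main2} we combine them with o-minimality and the Ax--Schanuel theorem, in the manner of \cite{BKU}. The number $g(r)$ comes from the universal property of the Kuga--Satake construction found by van Geemen and Voisin \cite{GV}.

Section~\ref{s2} collects the facts on normal functions that we need. In Section~\ref{s3} we construct the invariant and compute its derivative. The last two sections contain the proofs of the theorems.

\section{Normal functions and their properties}\label{s2}

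Let $W$ be a smooth irreducible quasi-projective variety. Let $V$ be a torsion-free polarizable variation of integral Hodge structure of weight $-1$ on $W$. Its intermediate Jacobians are the tori
\[
J(V_w)=V_{w,\C}/(F^0+V_w)\cong V_{w,\R}/V_w .
\]
An admissible normal function $\nu$ is a section of this family of tori which comes from an admissible variation of mixed Hodge structure
\[
0\to V\to E\to\Z\to0 .
\]
Abel--Jacobi invariants of families of homologically trivial cycles, and their images under morphisms of variations, are admissible \cite{Sa}.

Locally on $W$, trivialize $E$ and choose an integral lift $e_0$ of $1$. There is a unique $b(w)\in V_\R$ with $e_0+b(w)\in F^0E_w$. The real analytic map $b$ lifts $\nu$ and is called a \emph{Betti map}. Its fibres are complex analytic, since $F^0E$ is a holomorphic subbundle. We have $N\nu(w)=0$ if and only if $Nb(w)$ is integral.

We use the following results. The word \emph{definable} refers to the o-minimal structure $\R_{\mathrm{an,exp}}$.

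\begin{itemize}
\item[(A)] \emph{Algebraicity} \cite{BP,Sc}. The zero locus of $N\nu$ is Zariski closed in $W$.

\item[(D)] \emph{Definability} \cite{BBKT}. After a finite \'etale base change, $W$ is covered by finitely many definable open sets, each of which carries a bounded definable Betti map. This is the definability of the mixed period map of $E$. Indeed, the period domain is real-algebraically the product of a pure period domain with $V_\R$, and the definable charts of its arithmetic quotient are bounded in the second factor.

\item[(M)] \emph{Monodromy} \cite{An,SZ}. Let $P$ be the Zariski closure over $\Q$ of the monodromy group of $E$. The kernel of its action on $V$ is a subspace $V'\subset V_\Q$, acting by $e_0\mapsto e_0+v$. This subspace is a subvariation of Hodge structure, and $P/V'$ is reductive. The monodromy invariants of an admissible variation form a constant subvariation.

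\item[(AS)] \emph{Ax--Schanuel} \cite{Ch,GK}. The local period map of $E$ takes values in one orbit $\check D$ of $P^\circ(\C)$ in the flag variety. Let $L$ be an irreducible analytic germ which is Zariski dense in $W$. Then the Zariski closure in $W\times\check D$ of the graph of the period map over $L$ has dimension at least $\dim L+\dim\check D$.
\end{itemize}

\begin{lemma}\label{fixed}
A Betti map is locally constant modulo $V'_\R$. If $V'=0$ and $V$ has no nonzero monodromy invariants, then $\nu$ is torsion.
\end{lemma}

\begin{proof}
The monodromy acts on $E_\Q/V'$ through the reductive group $P/V'$. So the space $I$ of invariants of $E_\Q/V'$ surjects onto $\Q$. By (M), $I$ is a constant mixed Hodge structure with weights in $\{-1,0\}$. It therefore contains a real vector which lifts $1$ and lies in $F^0$ everywhere. At each point $E_\R/V'_\R$ has only one such vector, namely the class of $e_0+b$. This proves the first claim. Under the assumptions of the second claim $I$ is a rational line, so $b$ is rational.
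\end{proof}

\begin{lemma}\label{as}
Let $L$ be an irreducible analytic germ which is Zariski dense in $W$. Trivialize $E$ near $L$, and let $B\subset V_\C$ be an algebraic subvariety. Assume that $e_0+B$ meets $F^0E_w$ for all $w\in L$. Then
\[
\dim V'_\C/F^0V'\le\dim W+\dim B-\dim L .
\]
\end{lemma}

\begin{proof}
Let $\check D_0$ be the $P^\circ(\C)$-orbit of the Hodge filtration of $V$. The fibres of $\check D\to\check D_0$ contain the orbits of $V'_\C$, so
\[
\dim\check D\ge\dim\check D_0+\dim V'_\C/F^0V'.
\]
The Hodge filtration of $E_w$ is determined by that of $V_w$ together with one lift of $1$ in $F^0E_w$. Hence the graph over $L$ lies in the image of $W\times\check D_0\times B$ under an algebraic map. It remains to apply (AS).
\end{proof}

The next lemma is a form of the universal property in \cite{GV}. We include the short proof. A Hodge structure of odd weight has \emph{level one} if $p-q=\pm1$ for all its Hodge types $(p,q)$.

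\begin{lemma}\label{ks}
Let $\Lambda$ be a polarized rational Hodge structure of K3 type, of rank $r\ge5$, with Hodge group $\SO(\Lambda)$. Let $H$ be a polarizable rational Hodge structure of level one. If $H\otimes\Lambda$ contains a nonzero substructure of level one, then $\dim H\ge2g(r)$.
\end{lemma}

\begin{proof}
The complex Lie algebra of the Hodge group of $H\oplus\Lambda$ is reductive and surjects onto the simple algebra $\mathfrak{so}_r$. So it has the form $\mathfrak{so}_r\oplus\mathfrak g'$, where $\mathfrak g'$ acts trivially on $\Lambda$. Write the element which acts by $p-q$ on type $(p,q)$ as $\mu=\mu_1+\mu'$.

Suppose that $\mathfrak{so}_r$ acts trivially on $H_\C$. Then every nonzero subrepresentation of $H_\C\otimes\Lambda_\C$ has the form $H'\otimes\Lambda_\C$, and $\mu$ has at least three eigenvalues on it. This contradicts the assumption.

So $H_\C$ has an irreducible constituent $A\otimes A'$ with $A$ a nontrivial representation of $\mathfrak{so}_r$. If $(\lambda_1,\lambda_2,\dots)$ is the highest weight of $A$ in the usual coordinates, then $\pm2\lambda_1$ are eigenvalues of $\mu_1$ on $A$. The eigenvalues of $\mu$ on $H_\C$ are $\pm1$, which forces $\lambda_1=1/2$. Thus $A$ is a spin or half-spin representation, of dimension $2^{\lfloor(r-1)/2\rfloor}=2g(r)$.
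\end{proof}

\section{Constant cycle subvarieties}\label{s3}

Chow groups have integral coefficients.

\begin{definition}[\cite{Hu}]\label{order}
A subvariety $Z\subset X$ is a \emph{constant cycle subvariety} if all its closed points have the same class in $\CH_0(X)$. In this case, let $\eta$ be its generic point and $z$ a closed point. The class
\[
[\eta]-[z]\in\CH_0(X_{\C(Z)})
\]
is torsion by \cite{BS}. Its order is called the \emph{order} of $Z$.
\end{definition}

A constant cycle subvariety is isotropic, that is, $\sigma$ vanishes on its smooth locus \cite{Mu,Vo}.

Let $\Lambda\subset H^2(X,\Z)$ be a sub-Hodge structure with $\sigma\in\Lambda_\C$. Let $f:C\to X$ be a morphism from a smooth connected projective curve, and let $c\in C$. Denote by $\Gamma_f$ the graph of $f$. Since $X$ is simply connected, the one-cycle
\[
\zeta=\Gamma_f-C\times\{f(c)\}-\{c\}\times f_*[C]
\]
on $C\times X$ is the boundary of a $3$-chain $\Xi$. Put
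\[
V=\Hom\bigl(H^1(C,\Z)\otimes\Lambda,\Z\bigr)(-1).
\]
This Hodge structure has weight $-1$, and its types are $(1,-2)$, $(0,-1)$, $(-1,0)$, $(-2,1)$. Let $\nu(f)\in J(V)$ be the projection of the Abel--Jacobi invariant of $\zeta$. It is represented by the real functional
\begin{equation}\label{aj}
\theta\otimes\tau\longmapsto\int_\Xi\theta\wedge\tau ,
\end{equation}
where $\theta$ and $\tau$ are harmonic forms.

\begin{lemma}\label{torsion}
Assume that $\Lambda$ is the transcendental lattice. Let $Z$ be a constant cycle subvariety of order dividing $N$, let $\tilde Z\to Z$ be a resolution, and let $C\subset\tilde Z$ be a smooth connected projective curve. Then the induced map $f:C\to X$ satisfies $N\nu(f)=0$.
\end{lemma}

\begin{proof}
The local ring of $\tilde Z$ at the generic point $\eta_C$ of $C$ is regular. Specializing along a chain of discrete valuation rings \cite[\S20.3]{Fu}, we obtain
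\[
N\bigl([f(\eta_C)]-[f(c)]\bigr)=0\quad\text{in }\CH_0(X_{\C(C)}).
\]
By the localization sequence, $N\zeta$ is rationally equivalent to a cycle $\sum\{c_i\}\times D_i$, where the $D_i$ are one-cycles on $X$. The cycle $\sum D_i$ is homologically trivial, say $\sum D_i=\partial\Xi'$. Choose paths $\gamma_i$ from $c$ to $c_i$. Then
\[
\sum\{c_i\}\times D_i=\partial\Bigl(\sum\gamma_i\times D_i+\{c\}\times\Xi'\Bigr).
\]
The integral of $\theta\wedge\tau$ over this chain is $\sum\int_{\gamma_i}\theta\cdot\int_{D_i}\tau$. It vanishes because $\tau$ is transcendental.
\end{proof}

We now let the subvariety move.

\begin{construction}\label{constr}
Let $\mathcal X\to M$ be a smooth projective family of polarized hyper-K\"ahler manifolds. In the applications, either $M$ is a point and $\Lambda$ is the transcendental lattice, or $\Lambda$ is the variation of primitive second cohomology.

Let $\mathcal S$ be a family of $k$-dimensional subvarieties of the fibres, $k\ge1$. By resolution of singularities, generic smoothness and Noetherian induction, $\mathcal S$ is covered by the images of finitely many quasi-finite morphisms $W\to\mathcal S$ with the following properties.
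\begin{enumerate}
\item The variety $W$ is smooth, irreducible and quasi-projective. If it dominates $M$, then it is smooth over $M$.
\item There are a smooth projective family $\mathcal Z\to W$ and an $M$-morphism $f:\mathcal Z\to\mathcal X$ such that each fibre $\tilde Z_w$ is a resolution of the subvariety $Z_w$ given by $w$.
\item There is a smooth family $\mathcal C\subset\mathcal Z$ of complete intersection curves $C_w\subset\tilde Z_w$, with a section. For $k=1$ we take $\mathcal C=\mathcal Z$.
\item Either all $Z_w$ are isotropic or none is.
\item If $W$ dominates $M$, then no nonzero vector tangent to a fibre $W_m$ induces the zero normal vector field on the smooth locus of $Z_w$.
\end{enumerate}
To see that (5) holds after shrinking $W$, note that the vectors which induce the zero normal field form a subbundle on a dense open set. If its rank were positive, then $Z_w$ would be constant along an integral curve, which contradicts quasi-finiteness.

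We keep only those $W$ which dominate $M$ and parametrize isotropic subvarieties. For general $m$, the fibres $W_m$ still account for all constant cycle members of $\mathcal S_m$. On each $W$ the invariants $\nu(w)=\nu(f|_{C_w})$ form an admissible normal function. After a finite \'etale base change we may assume that (D) holds on $W$.
\end{construction}

Let $v$ be a vector tangent to $W_m$ at $w$. Lift it locally to $\mathcal Z$, contract the lift with $f^*\sigma$, and restrict the result to $\tilde Z_w$. Since $Z_w$ is isotropic, this does not depend on the lift. We obtain a form
\[
\alpha_v\in H^0(\tilde Z_w,\Omega^1)
\]
which depends $\C$-linearly on $v$.

\begin{lemma}\label{derivative}
Let $b$ be a Betti map of $\nu$ and let $v$ be tangent to $W_m$ at $w$.
\begin{enumerate}
\item Up to a sign which depends only on conventions, we have
\[
db(v)(\theta\otimes\sigma)=\int_{C_w}\theta\wedge\alpha_v\qquad\text{for all }\theta\in H^1(C_w,\C).
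\]
\item If $db(v)=0$, then $\alpha_v=0$.
\item If $k=n$, then $v\mapsto\alpha_v|_{C_w}$ is injective. In particular, $b|_{W_m}$ is an immersion, and $\dim W_m$ is at most the irregularity of $Z_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau=\sigma$, the integral \eqref{aj} can be computed with any closed representative of $\theta$. Indeed, for a function $h$ on $C$ we have $\int_\Xi dh\wedge\sigma=\int_\zeta h\sigma=0$, because $\sigma$ vanishes on complex curves.

Take a real path $w_t$ in $W_m$ with initial velocity $v$. Trivialize $\mathcal C$ differentiably along it, in such a way that the section $c$ is constant. We get a map $F:C\times[0,1]\to X_m$ and cycles $\zeta_t$. As a chain bounding $\zeta_t$ we take $\Xi_0$ plus the chain swept out by the cycles $\zeta_s$, $0\le s\le t$.

Fix a closed form $\theta$ on $C$. The chain swept out by the second term of $\zeta_s$ projects to a path in $X_m$. The chain swept out by the third term projects to a point of $C$. So $\theta\wedge\sigma$ vanishes on both, and
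\[
\bigl(b(w_t)-b(w_0)\bigr)(\theta\otimes\sigma)=\pm\int_{C\times[0,t]}\theta\wedge F^*\sigma .
\]
Differentiation at $t=0$ gives (1).

By the Lefschetz hyperplane theorem, holomorphic one-forms restrict injectively from $\tilde Z_w$ to $C_w$. Together with (1) and Poincar\'e duality, this gives (2).

If $Z_w$ is Lagrangian, then $\sigma$ identifies the normal bundle of its smooth locus with the cotangent bundle, and $\alpha_v$ corresponds to the normal field of $v$. So (3) follows from property (5) of Construction~\ref{constr}.
\end{proof}

\section{The proof of Theorem \ref{main}}

We need an elementary counting lemma.

\begin{lemma}\label{count}
Let $A\subset\R^s$ be a bounded definable set of dimension at most $a$. Then $A$ contains $O(N^a)$ points of $N^{-1}\Z^s$.
\end{lemma}

\begin{proof}
By cell decomposition and induction on the dimension, $A$ is a finite union of definable $C^1$ manifolds, on each of which the projection to some set of at most $a$ coordinates is an immersion. The fibres of such a projection are discrete and definable, so they are finite of bounded cardinality. The image is bounded, so it contains $O(N^a)$ points with denominator $N$.
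\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Construction~\ref{constr} with $M$ a point, $\Lambda$ the transcendental lattice, and $\mathcal S$ the family of all $k$-dimensional subvarieties of degree at most $e$. By Lemma~\ref{torsion}, every constant cycle member of order dividing $N$ is $Z_w$ for a zero $w$ of $N\nu$ on one of the finitely many varieties $W$.

We first prove (3). By (A), the zero locus of $N\nu$ is a finite union of smooth irreducible locally closed subvarieties. Let $W_1$ be one of them, and let $Y$ be the closure of $f(\mathcal Z|_{W_1})$. The Betti map is locally constant on $W_1$. By Lemma~\ref{derivative}, $\alpha_v=0$ for all $v$ tangent to $W_1$. As the fibres are isotropic, their tangent spaces lie in the kernel of $f^*\sigma$ on $\mathcal Z|_{W_1}$.

At a general point of $\mathcal Z|_{W_1}$, with image $y$, the differential of $f$ is onto $T_yY$ and is injective on the tangent space of the fibre. Thus the $k$-dimensional space $T_yZ_w$ lies in the $\sigma$-orthogonal of $T_yY$. This gives $\mathrm{codim}\,Y\ge k$, and (3) follows.

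For $k=n$, the subvarieties in question lie in a closed subset of dimension at most $n$, so they are among its components. This proves (1).

For (2), let $k=n$ and let $W$ parametrize subvarieties of irregularity $q$. By Lemma~\ref{derivative} its real dimension is at most $2q$. Let $b:U\to V_\R$ be one of the finitely many Betti maps given by (D). It is a definable immersion, so its fibres are finite of bounded cardinality. By Lemma~\ref{count}, the set $b(U)$ contains $O(N^{2q})$ points of $N^{-1}V$. Hence $N\nu$ has $O(N^{2q})$ zeros on $W$.
\end{proof}

\begin{example}\label{sharp}
We use the curves on Kummer surfaces considered in \cite{Hu}. Let $S$ be the Kummer surface of a product $E_1\times E_2$ of elliptic curves, and let $X=S^{[n]}$. For $t\in E_2$ with $2t\ne0$, the image $C_t$ of $E_1\times\{t\}$ is a smooth fibre of $S\to E_2/\pm1$. Choose $N$-torsion points $t_1,\dots,t_n$ with $2t_i\neq0$ and $t_i\ne\pm t_j$ for $i\neq j$. Then
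\[
Z=C_{t_1}\times\dots\times C_{t_n}\subset X
\]
is Lagrangian of irregularity $n$, and its degree does not depend on the choices.

Let $K=\C(E_1^n)$ and let $(\eta_1,\dots,\eta_n)$ be the generic point. There is a morphism $(E_2^n)_K\to X_K$ which sends $(s_i)$ to the set of images of the points $(\eta_i,s_i)$. Changing one coordinate at a time, we see that $N$ kills $[(t_i)]-[0]$ in $\CH_0(E_2^n)$. The point $(t_i)$ maps to the generic point of $Z$. The point $0$ maps into $(E_1/\pm1)^{(n)}\cong\mathbb P^n$, so its image is equivalent to a point defined over $\C$.

Since $\CH_0(X)$ has no torsion \cite{Ro}, specialization shows that $Z$ is a constant cycle subvariety, and its order divides $N$. The number of these subvarieties is asymptotic to $N^{2n}/(2^nn!)$. So the exponent in Theorem~\ref{main}(2) cannot be lowered in general.
\end{example}

\section{The proof of Theorem \ref{main2}}

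Both parts follow from the next statement.

\begin{proposition}\label{key}
In the setting of Construction~\ref{constr}, assume that $k=n$, that $\Lambda$ has rank $r\ge5$, and that its Hodge group at a very general point of $M$ is $\SO(\Lambda_\Q)$. Assume also that $\dim W-\dim M<g(r)$.

Let $W'\subset W$ be a smooth irreducible locally closed subvariety which dominates $M$. Put $\delta=\dim W'-\dim M$, and let $V'$ be the subvariation attached to $\nu|_{W'}$ in {\rm(M)}. If
\[
\dim V'_\C/F^0V'\le\delta ,
\]
then $\delta=0$ and $V'=0$.
\end{proposition}

\begin{proof}
Let $w\in W'$ be very general, with image $m\in M$. The space $T_wW'_m$ has dimension $\delta$. By Lemma~\ref{fixed}, $db$ maps it into $V'_\R$. Consider the $\C$-linear map
\[
\rho:V'_\C\to H^{0,1}(C_w)^\vee,\qquad \rho(u)(\theta)=u(\theta\otimes\sigma).
\]
The classes $\theta\otimes\sigma$ here have type $(2,1)$, so $\rho$ factors through the Hodge component of type $(-1,0)$.

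By Lemma~\ref{derivative}(1), the image of $\rho$ contains the functionals $\theta\mapsto\int_{C_w}\theta\wedge\alpha_v$ for $v\in T_wW'_m$. By Lemma~\ref{derivative}(3) and Serre duality, they form a complex vector space of dimension $\delta$. Therefore
\[
\delta\le h^{-1,0}(V')\le h^{-1,0}(V')+h^{-2,1}(V')=\dim V'_\C/F^0V'\le\delta .
\]
It follows that $V'$ has level one and rank $2\delta$.

Suppose that $V'\ne0$. Up to a Tate twist, the inclusion $V'\subset V_\Q$ gives a nonzero morphism of Hodge structures
\[
H^1(C_w,\Q)\to(V'_w)^\vee\otimes\Lambda_{m,\Q}.
\]
Its image has level one. Lemma~\ref{ks} gives $2\delta\ge2g(r)$. This is impossible, because $\delta\le\dim W-\dim M<g(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Part (1).} We apply Construction~\ref{constr} with $M$ a point and $\Lambda=T$. Let $b:U\to V_\R$ be one of the Betti maps given by (D). We claim that $b(U)$ contains no semialgebraic arc.

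Suppose that it contains one. By definable choice and analytic cell decomposition, there is a nonconstant real analytic arc $w(t)$ in $U$ such that $u(t)=b(w(t))$ lies on a complex algebraic curve $B\subset V_\C$. Extend $w(t)$ and $u(t)$ holomorphically to a small disc. The conditions
\[
u(t)\in B,\qquad e_0+u(t)\in F^0E_{w(t)}
\]
are holomorphic, so they hold on the whole disc.

Let $W'$ be the smooth locus of the Zariski closure of the image of the disc, and let $L\subset W'$ be the image of the germ of the disc at a general point. As $\dim L=\dim B=1$, Lemma~\ref{as} gives $\dim V'_\C/F^0V'\le\dim W'$. Proposition~\ref{key} then shows that $W'$ is a point. This contradiction proves the claim.

By the Pila--Wilkie theorem \cite{PW}, a definable set without semialgebraic arcs contains $O(H^\varepsilon)$ rational points of height at most $H$. Suppose that $w\in U$ and that $Z_w$ is a constant cycle subvariety of order at most $N$. Then $b(w)$ is a rational point of height $O(N)$, by Lemma~\ref{torsion} and the boundedness of $b$. The fibres of $b$ have bounded cardinality, and (1) follows.

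\emph{Part (2).} Now let $\Lambda$ be the primitive second cohomology, of rank $r=b_2-1$. Since the period map is dominant, $\Lambda_m$ is the transcendental lattice and has Hodge group $\SO(\Lambda_{m,\Q})$ for very general $m$. The connected algebraic monodromy group of $\Lambda$ is normal in this group \cite{An}. It is nontrivial because the period map is not constant, so it is the whole group.

Fix one of the varieties $W$ of Construction~\ref{constr}. By (A), the zero loci of the functions $N\nu$, $N\geq1$, have countably many irreducible components in all. We choose $m$ as above, and outside the images of those components which do not dominate $M$.

Let $\Sigma\subset W_m$ be the set of points $w$ such that the fibre of a Betti map through $w$, taken in $W$, has complex dimension at least $\dim M$ at $w$. If $Z_w$ is a constant cycle subvariety, then $\nu(w)$ is torsion by Lemma~\ref{torsion}. So $w$ lies on a component which dominates $M$, and hence $w\in\Sigma$. By (D), the set $\Sigma$ is definable. A countable definable set is finite, so it is enough to show that $\Sigma$ is countable.

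Let $w\in\Sigma$, and let $L$ be an irreducible component of dimension at least $\dim M$ of the Betti fibre near $w$, passing through $w$. By Lemma~\ref{derivative}(3), the map $L\to M$ has discrete fibres. Hence $\dim L=\dim M$, and the Zariski closure of $L$ dominates $M$. Let $W'$ be the smooth locus of this closure. Lemma~\ref{as}, applied to a general germ of $L$ with $B$ a point, gives
\[
\dim V'_\C/F^0V'\le\dim W'-\dim M .
\]
By Proposition~\ref{key} we have $V'=0$.

Next we check that $V|_{W'}$ has no nonzero monodromy invariants. Otherwise, by (M), there would be a nonzero flat map $\Lambda_\C\to H^1(C,\C)$ over $W'$ of pure Hodge type. The local system $\Lambda_\C$ is irreducible on $W'$, because $W'$ dominates $M$. So this map would be injective. But $\Lambda$ has three Hodge types and $H^1(C)$ has at most two, a contradiction.

By Lemma~\ref{fixed}, $\nu$ is torsion on $W'$, and by continuity it is torsion at $w$. Thus the Betti maps take rational values on $\Sigma$. They are immersions on $W_m$, so $\Sigma$ is countable.
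\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $b_2=23$ for $K3^{[n]}$ type and $b_2=24$ for $OG10$ type, and $g(22)=512$, $g(23)=1024$.

By Construction~\ref{constr}, the Lagrangian subvarieties of given degree and of irregularity less than $g(b_2-1)$ form a family $\mathcal S$. By Lemma~\ref{derivative}(3), $\dim\mathcal S_m<g(b_2-1)$ after shrinking $M$. So (1) follows from Theorem~\ref{main2}(2).

The varieties of lines of cubic fourfolds form a locally complete polarized family of $K3^{[2]}$ type \cite{BD}. The two-dimensional components of the Fano schemes of hyperplane sections form a family with $\dim\mathcal S_m\le5$. So, for a very general cubic, only finitely many of them are constant cycle surfaces. Each of these surfaces determines its hyperplane. Indeed, otherwise the corresponding two-dimensional family of lines would lie on a cubic surface, which would then contain a plane. A very general cubic fourfold contains no plane.
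\end{proof}

\begin{remark}
We do not know whether the bound on $\dim\mathcal S_m$ in Theorem~\ref{main2}(2) can be removed. It is used only at the end of Proposition~\ref{key}, to exclude a nonzero $V'$ of level one. Theorem~\ref{main} needs no such assumption.
\end{remark}

\end{document}
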